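\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\HSC}{\mathrm{HSC}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ov}[1]{\overline{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Maximal diameter and holomorphic sectional curvature]{On K\"ahler manifolds with positive holomorphic sectional curvature and maximal diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study compact K\"ahler manifolds with holomorphic sectional curvature at least $2$ and the largest possible diameter $\pi/\sqrt2$. On $\CP^n$ the only such metric is the Fubini--Study metric, which removes the volume hypothesis from a theorem of Chu--Lee--Zhu. In complex dimension two we classify these manifolds, and all of them are Hermitian symmetric. In every higher dimension we construct infinitely many that are irreducible and not homogeneous.
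\end{abstract}

\maketitle

\section{Introduction}

A positive lower bound on Ricci curvature bounds the diameter, by the Bonnet--Myers theorem, and Cheng showed that only the round sphere attains the bound. In K\"ahler geometry the diameter can also be controlled by the holomorphic sectional curvature
\[
\HSC(u)=R(u,\bar u,u,\bar u),\qquad u\in T^{1,0}M,\quad |u|=1 .
\]
The model is the Fubini--Study metric $\omega_{\CP^n}$, normalized by $\HSC\equiv2$. Tsukamoto \cite{Tsu} proved that a compact connected K\"ahler manifold with $\HSC\geq2$ satisfies
\[
\diam(M,\omega)\leq\diam(\CP^n,\omega_{\CP^n})=\frac{\pi}{\sqrt2}.
\]
We say that $(M,\omega)$ has \emph{maximal diameter} if $\HSC\ge2$ and equality holds here.

If the bisectional curvature is at least that of the model, then only the model has maximal diameter. This is due to Datar--Seshadri \cite{DS23}, following Tam--Yu \cite{TY} and Liu--Yuan \cite{LY}. Xiong--Yang \cite[Problem 3.5]{XY} asked whether $\HSC\geq2$ is enough. Chu--Lee--Zhu \cite{CLZ} observed that products of projective spaces are counter-examples, and they proved the following.

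\begin{theorem}[Chu--Lee--Zhu {\cite[Theorem 1.4]{CLZ}}]\label{thm:CLZ}
Suppose that $(\CP^n,\omega)$ has maximal diameter and that its volume differs from $k^{-n}\operatorname{Vol}(\CP^n,\omega_{\CP^n})$ for every integer $k\geq2$. Then it is biholomorphically isometric to $(\CP^n,\omega_{\CP^n})$.
\end{theorem}

They also obtained rigidity when a point and a complex hypersurface are at distance $\pi/\sqrt2$. Zhu \cite{Zhu} extended this to two closed complex submanifolds whose dimensions add up to $n-1$. The parallel problem for the volume was settled in \cite{DS26}. Our first result is that Theorem \ref{thm:CLZ} needs no hypothesis on the volume.

\begin{theorem}\label{thm:CPn}
If $\omega$ is a K\"ahler metric on $\CP^n$ with $\HSC\geq2$ and diameter $\pi/\sqrt2$, then $(\CP^n,\omega)$ is biholomorphically isometric to $(\CP^n,\omega_{\CP^n})$.
\end{theorem}

When the complex structure is not prescribed, irreducibility does not restore the conclusion. Every Hermitian symmetric space of compact type has maximal diameter once it is scaled so that $\min\HSC=2$. (This can be read off from a maximal polysphere, and we shall not use it.) The natural form of the problem is therefore the following.

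\begin{question}\label{q}
Is every K\"ahler manifold of maximal diameter Hermitian symmetric?
\end{question}

We answer this in all dimensions. The answer is positive for surfaces.

\begin{theorem}\label{thm:surface}
A compact K\"ahler surface has maximal diameter if and only if it is biholomorphically isometric to $(\CP^2,\omega_{\CP^2})$ or to
\[
\big(\CP^1\times\CP^1,\ a\,\omega_{\CP^1}\oplus(1-a)\,\omega_{\CP^1}\big)\quad\text{for some }0<a<1 .
\]
\end{theorem}

It is negative in every higher dimension, and it remains negative under the restriction $b_2=1$.

\begin{theorem}\label{thm:examples}
{\rm(i)} For $n\geq3$ and $k\geq1$, the manifold
\[
M_k=\mathbb P\big(\cO\oplus\cO(k,-k)\big)\longrightarrow\CP^1\times\CP^{n-2}
\]
carries a K\"ahler metric of maximal diameter. The $M_k$ are pairwise non-biholomorphic, and none of them is homogeneous or biholomorphic to a product. In particular these metrics are irreducible and not symmetric.

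{\rm(ii)} For every $\ell\geq4$ there is a K\"ahler manifold of maximal diameter and dimension $6\ell-12$ which has $b_2=1$ and is not homotopy equivalent to a compact Hermitian symmetric space.
\end{theorem}

We do not classify the manifolds of maximal diameter when $n\ge3$.

The rigidity proofs start from the extreme $\CP^1$ of \cite[Proposition 1.6]{CLZ}, a totally geodesic sphere of curvature $2$ through any two points at distance $\pi/\sqrt2$. In Theorem \ref{thm:CLZ} this curve enters through its area. We study its normal bundle and its deformations instead. The following criterion makes no assumption on the diameter.

\begin{proposition}\label{prop:degree}
Let $(M^n,\omega)$ be a compact connected K\"ahler manifold with $\HSC\geq2$, and let $L$ be a totally geodesic rational curve of curvature $2$. Then $c_1(M)\cdot L\geq n+1$. If equality holds, then $(M,\omega)$ is biholomorphically isometric to $(\CP^n,\omega_{\CP^n})$.
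\end{proposition}

Theorem \ref{thm:CPn} follows from this and a theorem of Van de Ven. The criterion also gives a local form of the rigidity in \cite[Theorem 1.5]{CLZ} and \cite{Zhu}.

\begin{corollary}\label{cor:sub}
Let $(M^n,\omega)$ be a compact connected K\"ahler manifold with $\HSC\geq2$. Let $P,Q$ be nonempty complex submanifolds, not necessarily closed, with $\dim P+\dim Q\geq n-1$ and $d(P,Q)=\pi/\sqrt2$. Then $(M,\omega)$ is biholomorphically isometric to $(\CP^n,\omega_{\CP^n})$.
\end{corollary}

Theorem \ref{thm:surface} needs two further steps. A maximum principle for the lowest eigenvalue of the Jacobi operators along the meridians of $L$ shows that $L^2\leq2$. When $L^2=2$, we show that $L$ moves in a real three-dimensional family of totally geodesic curves. The examples in Theorem \ref{thm:examples} are K\"ahler quotients of a flat space. The curvature of such quotients was computed by Kobayashi \cite{Kob}, and S.~Zhang \cite{Zhang} used it to show that projective toric manifolds admit metrics with $\HSC>0$. We single out quotients for which the resulting bound on the diameter is attained.

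Section \ref{sec:min} proves Proposition \ref{prop:degree}, and Section \ref{sec:surf} treats extreme curves in surfaces. The rigidity theorems are deduced in Section \ref{sec:main}, and the examples are built in Section \ref{sec:ex}. Appendix \ref{app} states the results quoted in the rigidity proofs.

\section{Extreme $\CP^1$ of minimal degree}\label{sec:min}

In Sections \ref{sec:min}--\ref{sec:main} we double the metric. Thus $M$ is compact and connected, $\HSC\geq1$, and the maximal diameter is $\pi$. We write $R(x,\bar y,u,\bar v)=\langle R(x,\bar y)u,v\rangle$ and identify a real vector $X$ with $(X-iJX)/\sqrt2$.

Let $f:\CP^1\to M$ be a holomorphic immersion, with normal bundle $N$, induced area form $d\mu$ and Gauss curvature $K$. Tensors along $f$ are written through their components with respect to a unit tangent $(1,0)$-vector $e$. We denote the covariant derivatives of tensors in the directions $e$ and $\bar e$ by $D$ and $\bar D$, so that $\Delta=2D\bar D$ on functions. Put $H=\HSC(e)$ and $A=(\nabla_ee)^\perp$. The Gauss and Codazzi equations are
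\begin{equation}\label{eq:GC}
K=H-|A|^2,\qquad \bar DA=-\big(R(e,\bar e)e\big)^\perp .
\end{equation}
For $w\in N$ let
\[
V(w)=2R(e,\bar e,w,\bar w)-|w|^2+\re R(w,\bar e,w,\bar e).
\]
This is independent of $e$ if $w$ is regarded as the value on $e$ of an $N$-valued $(1,0)$-form. Expanding $R(v,\bar v,v,\bar v)\geq|v|^4$ at $v=e+w$ gives
\begin{equation}\label{eq:basic}
0\leq H-1-4\re\langle\bar DA,w\rangle+2V(w)+C\big(|w|^3+|w|^4\big),
\end{equation}
where $C$ depends only on $M$.

We call $f$ \emph{extreme} if $A=0$ and $K=1$. Parametrized isometrically, extreme curves solve $\nabla df=0$, so they form a compact set in the $C^\infty$ topology.

Let $f_0$ be extreme. Then $f_0^*TM=T\CP^1\oplus N$ is a parallel, hence holomorphic, splitting. By \eqref{eq:basic} we have $V\geq0$, and adding $V(w)$ and $V(iw)$ gives
\begin{equation}\label{eq:half}
R(e,\bar e,w,\bar w)\geq\tfrac12|w|^2 ,
\end{equation}
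as in \cite[Lemma 4.1]{Yang17}. So $f_0^*TM$ is a sum of line bundles of positive degree, and Theorem \ref{A:def} applies to $f_0$. Every holomorphic map $f$ near $f_0$ has area $4\pi$. By Gauss--Bonnet and \eqref{eq:GC},
\begin{equation}\label{eq:GB}
\int(K-1)\,d\mu=0,\qquad\int(H-1)\,d\mu=\int|A|^2\,d\mu .
\end{equation}
In particular, such an $f$ is extreme as soon as $A=0$.

\begin{proof}[Proof of Proposition \ref{prop:degree}]
Let $f_0$ be extreme. Since its area is $4\pi$, \eqref{eq:half} gives $\deg N\geq n-1$, that is, $\deg f_0^*TM\geq n+1$. Suppose that equality holds. Then \eqref{eq:half} is an identity. Thus $V(iw)=-V(w)$, and so $V\equiv0$ along $f_0$.

Let $f$ be a holomorphic map close to $f_0$. Along $f$, both $V$ and $\bar DA$ are uniformly small. Taking $w=\bar DA$ in \eqref{eq:basic}, we get $H-1\geq3|\bar DA|^2$. The curvature of the bundle $(T^*\CP^1)^{2}\otimes N$, of which $A$ is a section, is close to $-2+\frac12$. The Bochner formula therefore gives $\int|\bar DA|^2\geq\int|A|^2$. By \eqref{eq:GB},
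\[
\int|A|^2\,d\mu\geq3\int|A|^2\,d\mu .
\]
Hence every such $f$ is extreme.

Global sections of $f_0^*TM$ generate its $1$-jets, so the tangent lines of these curves fill a neighborhood of each tangent line of $f_0$. The set of lines tangent to extreme curves of degree $n+1$ is thus open in $\mathbb P(TM)$. It is closed by compactness, so it is all of $\mathbb P(TM)$. Hence $\HSC\equiv1$, and $M$ is simply connected by Theorem \ref{A:Tsu}. The classification of complex space forms finishes the proof.
\end{proof}

\section{Extreme $\CP^1$ in surfaces}\label{sec:surf}

In this section $n=2$, and we work along an extreme curve with induced metric $g$. Choose a local unit frame $\nu$ of $N$, write normal vectors as complex numbers, and put
\[
b=R(e,\bar e,\nu,\bar\nu),\qquad\beta=2b-1,\qquad c=R(\nu,\bar e,\nu,\bar e).
\]
Here $b$ and $\beta$ are functions and $c$ is a tensor. We have $V(w)=\beta|w|^2+\re(cw^2)\geq0$, so that
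\begin{equation}\label{eq:deg}
|c|\leq\beta,\qquad \deg N=1+\frac1{4\pi}\int\beta\,d\mu .
\end{equation}

\subsection{A second order inequality}
The next computation is of the kind familiar from maximum principles for the curvature tensor, as in \cite{Mok}.

\begin{lemma}\label{lem:hess}
For all $u,w\in\C$ the quantity
\[
\begin{split}
\cH(u,w)={}&\big(\tfrac14\Delta\beta-\tfrac12\beta(\beta+1)+|c|^2\big)|u|^2+\re(u^2DDc)\\
&+4\re(uwDc)+2\re(\bar uw\bar D\beta)+2V(w)
\end{split}
\]
is nonnegative. If $\cH(u,w)=0$, then
\begin{equation}\label{eq:null}
uDc+\tfrac12\bar u\bar D\beta+\beta\bar w+cw=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $U=u\nu+\bar u\bar\nu$, and let $v(\tau)$ be the parallel transport of $e+\tau w\nu$ along $\tau\mapsto\exp(\tau U)$. The function $R(v,\bar v,v,\bar v)-|v|^4$ is nonnegative and vanishes at $\tau=0$. Its coefficient of $\tau^2$ is
\[
\tfrac12\nabla_U\nabla_UR_{e\bar ee\bar e}+4\re\big(w\nabla_UR_{\nu\bar ee\bar e}\big)+2V(w).
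\]
Since the curve is totally geodesic, the second Bianchi identity gives
\[
\nabla_\nu R_{\nu\bar ee\bar e}=Dc,\qquad\nabla_{\bar\nu}R_{\nu\bar ee\bar e}=\bar Db,\qquad\nabla_\nu\nabla_\nu R_{e\bar ee\bar e}=DDc .
\]
We have $R_{e\bar ee\bar\nu}=0$ by \eqref{eq:GC}. Hence $R(\nu,\bar e)e=b\nu$, $R(\nu,\bar e)\bar e=-c\bar\nu$, and $R(\nu,\bar e)\bar\nu\equiv-b\bar e$ modulo $\bar\nu$. The Ricci identity now gives
\[
\begin{split}
\nabla_\nu\nabla_{\bar\nu}R_{e\bar ee\bar e}=\nabla_\nu\nabla_{\bar e}R_{e\bar\nu e\bar e}
&=\nabla_{\bar e}\nabla_\nu R_{e\bar\nu e\bar e}-2b^2+b+|c|^2\\
&=\bar DDb-b\beta+|c|^2 .
\end{split}
\]
So the coefficient of $\tau^2$ equals $\cH(u,w)$. Equation \eqref{eq:null} says that the derivative of $\cH$ in $w$ vanishes at a minimum.
\end{proof}

For a section $s$ of $N$ put $\cA s=DDs-\ov{cs}$.

\begin{lemma}\label{lem:hol}
If $s$ is a local holomorphic section of $N$, then
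\begin{gather}
\cH(s,Ds)=|\cA s|^2-\re DD\big(\bar D\bar D|s|^2-cs^2\big),\label{eq:div}\\
\ov{\bar D\cA s}=-\big(sDc+\tfrac12\bar s\bar D\beta+\beta\ov{Ds}+cDs\big).\label{eq:cod}
\end{gather}
\end{lemma}

\begin{proof}
The commutator $[D,\bar D]$ equals $b$ on $N$ and $b-1$ on $T^*\CP^1\otimes N$. Hence
\[
\bar DDs=-bs,\qquad\bar DDDs=-\tfrac12sD\beta-\beta Ds ,
\]
which gives \eqref{eq:cod}. Since $\bar D\bar D|s|^2=s\,\ov{DDs}$, these formulas also give
\[
\begin{split}
\re DD\bar D\bar D|s|^2={}&|DDs|^2-\big(\tfrac14\Delta\beta-b\beta\big)|s|^2\\
&-2\re(\bar s\,Ds\,\bar D\beta)-2\beta|Ds|^2 .
\end{split}
\]
Combining this with
\[
DD(cs^2)=s^2DDc+4s\,Ds\,Dc+2c(Ds)^2+2cs\,DDs
\]
yields \eqref{eq:div}.
\end{proof}

\subsection{The degree of the normal bundle}

\begin{proposition}\label{prop:two}
Suppose that an extreme curve contains two antipodal points $p,q$ with $d(p,q)=\pi$. Then $\deg N\leq2$.
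\end{proposition}

\begin{proof}
By \eqref{eq:deg} we may assume that $\beta\not\equiv0$.

\smallskip
\emph{Step 1: the Jacobi operators.} Let $(r,\theta)$ be polar coordinates about $p$, and let $e$ correspond to $\partial_r$. Put $t=\log\tan(r/2)$, $z=t+i\theta$ and $\eta=\sin r=1/\cosh t$, so that $g=\eta^2|dz|^2$. Along a meridian, the Jacobi operator on $N$ is
\[
\mathcal Ls=-\nabla_r^2s-\tfrac12(bs-\ov{cs}).
\]
Writing $s=\sqrt\eta\,\sigma$, we find $\mathcal Ls=\eta^{-3/2}\cJ\sigma$, where
\[
\cJ\sigma=-\nabla_t^2\sigma+\tfrac14\sigma-\tfrac14\eta^2(\beta\sigma-2\ov{c\sigma}).
\]
For a section $\sigma$ along the meridian $\theta$, define
\[
I=\int_{\mathbb R}\re\langle\cJ\sigma,\sigma\rangle\,dt,\qquad G=\int_{\mathbb R}|\sigma|^2\,dt,\qquad\Gamma=\int_{\mathbb R}\eta^2\re(c\sigma^2)\,dt .
\]
Thus $I$ is the index form, and $\Gamma=I(\sigma)-I(i\sigma)$.

Let $\lambda(\theta)=\inf I/G$ be the bottom of the spectrum of $\cJ$ on $L^2(dt)$. It is continuous in $\theta$, and $\lambda\geq0$ because the meridians are minimizing. Since $\eta^2=O(e^{-2|t|})$, the essential spectrum is $[\frac14,\infty)$. If $\beta$ vanishes along the meridian, then so does $c$, and $\lambda=\frac14$. Otherwise, testing with $\sigma$ and $i\sigma$ for a widely cut off parallel section $\sigma$ shows that $\lambda<\frac14$.

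When $\lambda<\frac14$, it is an eigenvalue. Its eigenfunctions decay exponentially with all their derivatives, and
\begin{equation}\label{eq:asym}
\nabla_t\sigma=\pm m\sigma+o(|\sigma|)\quad\text{as }t\to\mp\infty,\qquad m=\sqrt{\tfrac14-\lambda}.
\end{equation}
A nonzero eigenfunction has no zero. Otherwise its restriction to a half-line, extended by zero, would also minimize $I/G$, which contradicts uniqueness for the ODE.

\smallskip
\emph{Step 2: differentiating in $\theta$.} Suppose that $\lambda(\theta_0)<\frac14$, and let $\sigma$ be a corresponding eigenfunction with $G=1$. In a unit frame parallel along the meridians, the equation $\bar Ds=0$ reads $\partial_\theta\sigma=i\partial_t\sigma+k\sigma$, where $k$ is bounded with all its derivatives. This equation determines a formal power series in $\theta-\theta_0$. Extend $\sigma$ to nearby meridians by truncating that series at order four. Then $\bar Ds=O(|\theta-\theta_0|^4)$, so \eqref{eq:div} holds at $\theta_0$. All derivatives of $\sigma$ decay exponentially in $t$, and $I,G,\Gamma$ are now smooth functions of $\theta$.

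A holomorphic section $s=\sqrt\eta\,\sigma$ satisfies
\begin{equation}\label{eq:log}
(\partial_t^2+\partial_\theta^2)\log|\sigma|^2=-\beta\eta^2
\end{equation}
away from its zeros, and $(\partial_t^2+\partial_\theta^2)|\sigma|^2=4|\nabla_t\sigma|^2-\beta\eta^2|\sigma|^2$. Integrating the second identity in $t$, we obtain for our extension
\begin{equation}\label{eq:G}
G''+G=4I-2\Gamma+O(|\theta-\theta_0|^3).
\end{equation}
Let $T=\bar D\bar D|s|^2-cs^2$. In the coordinate $z$ we have
\[
\eta T=2\big(\partial_{\bar z}^2-\tfrac14\big)|\sigma|^2-\eta^2c\sigma^2,\qquad\eta^3DDT=2\big(\partial_z^2-\tfrac14\big)(\eta T).
\]
After integration in $t$, both $\partial_z^2-\frac14$ and $\partial_{\bar z}^2-\frac14$ become $-\frac14(\partial_\theta^2+1)$. By \eqref{eq:G}, $\re\int\eta T\,dt=-2I+O(|\theta-\theta_0|^3)$, and therefore
\[
\re\int\eta^3DDT\,dt=I''+I\quad\text{at }\theta_0 .
\]
At $\theta_0$ we also have $2\nabla_r^2s=(D+\bar D)^2s=DDs-bs$. Thus $\cA s=-2\mathcal Ls$, and $\eta^3|\cA s|^2=4|\cJ\sigma|^2=4\lambda^2|\sigma|^2$. Now \eqref{eq:div} gives
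\[
I''=4\lambda^2-\lambda-\int\eta^3\cH(s,Ds)\,dt,
\]
while \eqref{eq:G} gives $G''=4\lambda-1-2\Gamma$. Consequently, at $\theta_0$,
\begin{equation}\label{eq:key}
I''-\lambda G''=2\lambda\Gamma-\int\eta^3\cH(s,Ds)\,dt\leq0 .
\end{equation}
Here we used $\lambda\geq0$, Lemma \ref{lem:hess}, and $\Gamma=I(\sigma)-I(i\sigma)\leq0$, which holds because $\sigma$ is a minimizer.

The function $\phi=I/G$ touches $\lambda$ from above at $\theta_0$, and \eqref{eq:key} says that $\phi''+2G'\phi'\leq0$ there. Moreover $|G'|\leq2\|\nabla_t\sigma\|_{L^2}$ is bounded independently of $\theta_0$. Since $\min\lambda<\frac14$, Theorem \ref{A:Cal} shows that $\lambda$ is constant. Then $I-\lambda G$ has a minimum at $\theta_0$, and equality must hold in \eqref{eq:key}. So for every meridian and every eigenfunction on it,
\begin{equation}\label{eq:equal}
I''-\lambda G''=0,\qquad\cH(s,Ds)\equiv0\ \text{ along the meridian}.
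\end{equation}

\smallskip
\emph{Step 3: the eigenvalue is simple.} Suppose that on some meridian the eigenspace has real dimension at least two. Since eigenfunctions have no zeros, evaluation at any point identifies the eigenspace with the fiber of $N$. Hence there is a real endomorphism $S$ of $N$ along the meridian such that $\nabla_rs=Ss$ for all these $s$. By \eqref{eq:asym}, $rS\to(m+\frac12)\operatorname{Id}$ as $r\to0$.

Since $Ds=\sqrt2\,\nabla_rs$, \eqref{eq:equal} implies that \eqref{eq:null} holds for every $u$, with $w=\sqrt2\,Su$. Multiply \eqref{eq:null} by $u$, take real parts, and add the cases $u=1$ and $u=i$. This gives
\[
\partial_r\beta=-2\sum_{u=1,i}\re\big(\beta u\,\ov{Su}+cu\,Su\big).
\]
As $|c|\leq\beta$, we get $|\partial_r\beta|\leq8\|S\|\beta$, and $\partial_r\beta=-(4m+2+o(1))\beta/r$ as $r\to0$. So the nonnegative function $r\beta$ is nonincreasing near $r=0$, where it tends to $0$. It therefore vanishes near $r=0$, and by Gronwall's inequality it vanishes along the whole meridian. This contradicts $\lambda<\frac14$.

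\smallskip
\emph{Step 4: the degree.} By Step 3 there are normalized eigenfunctions $\hat\sigma(\cdot,\theta)$, unique up to sign and smooth in $\theta\in\mathbb R$. Let $\sigma$ be the extension of $\hat\sigma(\cdot,\theta_0)$ from Step 2. The nonnegative form $I-\lambda G$ has $\hat\sigma$ in its kernel, so it takes the same value on $\sigma$ and on $\sigma-\hat\sigma$. By \eqref{eq:equal} it vanishes on $\nabla_\theta(\hat\sigma-\sigma)$ at $\theta_0$. Hence
\[
\nabla_\theta\hat\sigma-\nabla_\theta\sigma=\kappa(\theta_0)\hat\sigma\quad\text{at }\theta_0,
\]
where $\kappa$ is a smooth real $2\pi$-periodic function. This says that $e^{-\int\kappa}\sqrt\eta\,\hat\sigma$ is holomorphic. By \eqref{eq:log},
\[
(\partial_t^2+\partial_\theta^2)\log|\hat\sigma|^2=-\beta\eta^2+2\kappa' .
\]
Integrate over the cylinder and use \eqref{eq:asym}, which is uniform in $\theta$. We obtain $\int\beta\,d\mu=8\pi m\leq4\pi$, and \eqref{eq:deg} gives $\deg N\leq2$.
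\end{proof}

\subsection{Deformations when the degree is two}

\begin{lemma}\label{lem:round}
If $\deg N=2$, then $|c|=\beta>0$, the metric $\beta g$ has curvature $1$, and $Dc=\frac12c\,D\log\beta$.
\end{lemma}

\begin{proof}
Where $\beta>0$, take $w=-\frac12uD\log\beta$ and average $\cH(u,w)\ge0$ over $|u|=1$. The result is
\begin{equation}\label{eq:liou}
\tfrac12\beta\big(\tfrac12\Delta\log\beta+\beta-1\big)-(\beta^2-|c|^2)\geq0 .
\end{equation}
By \eqref{eq:deg} we have $\int(1-\beta)\,d\mu=0$, so we can solve $\Delta\psi=2(1-\beta)$. The function $\log\beta-\psi$ is subharmonic on $\{\beta>0\}$ and tends to $-\infty$ at the boundary of this set. By the maximum principle, $\beta>0$ everywhere and $\log\beta-\psi$ is constant. Thus $\frac12\Delta\log\beta=1-\beta$, which says that $\beta g$ has curvature $1$. Now \eqref{eq:liou} forces $|c|=\beta$ and $\cH(u,w)=0$ for the above $w$. The last assertion is then \eqref{eq:null}.
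\end{proof}

\begin{proposition}\label{prop:open}
Let $f_0$ be extreme with $\deg N=2$, and let $x\in\CP^1$. The extreme curves homotopic to $f_0$ cover a neighborhood of $f_0(x)$. Those passing through $f_0(x)$ have infinitely many tangent lines there.
\end{proposition}

\begin{proof}
By Theorem \ref{A:def} there is a smooth family of holomorphic maps $f_y$, for $y$ near $0$ in $H^0(N)\cong\mathbb R^6$, whose derivative at $y=0$ in the direction $s$ is $s$. Identify their normal bundles with $N$, smoothly in $y$. A subscript $y$ refers to $f_y$, and all other quantities refer to $f_0$.

By Lemma \ref{lem:round}, $\beta g$ is the pull-back of $g$ by a M\"obius map. Hence $\rho=\beta^{-1/2}$ is the sum of a constant $\bar\rho$ and a first eigenfunction of $g$. Equivalently, $\rho=\bar\rho+\operatorname{div}_gX$ for a conformal vector field $X$. Put $\rho_y=\bar\rho+\operatorname{div}_{g_y}X$, which is positive for small $y$. Theorem \ref{A:KW} and \eqref{eq:GB} give $\int\rho_y(K_y-1)\,d\mu_y=0$, that is,
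\[
\int\rho_y(H_y-1)\,d\mu_y=\int\rho_y|A_y|^2\,d\mu_y .
\]
Multiply \eqref{eq:basic} for $f_y$ by $\rho_y$ and integrate by parts. For every $N$-valued $(1,0)$-form $w$ with $\|w\|_{W^{1,2}}\leq1$, the Sobolev inequality gives
\begin{equation}\label{eq:Psi}
0\leq\Psi(A_y,w)+C|y|\big(\|A_y\|_{L^2}^2+\|w\|_{W^{1,2}}^2\big)+C\|w\|_{W^{1,2}}^3,
\end{equation}
where
\[
\Psi(A,w)=\int\Big(\rho|A|^2+4\re\langle A,D(\rho w)\rangle+2\rho V(w)\Big)\,d\mu .
\]

Since $|c|=\beta>0$ and the sphere is simply connected, there is a unit $N$-valued $(1,0)$-form $\varepsilon$ with $c\varepsilon^2=\beta$. Differentiating this and using Lemma \ref{lem:round}, we get $D(\rho^{1/2}\varepsilon)=0$. Every $(1,0)$-form on the sphere is $\partial$-exact. So there is a unique complex function $\alpha$, depending smoothly on $y$, with
\[
A_y=2\rho^{-1/2}(D\alpha)\,\varepsilon,\qquad\int\alpha\beta\,d\mu=0 .
\]
Choose $w=-\rho^{-1/2}\alpha\,\varepsilon$. Then $\|w\|_{W^{1,2}}\leq C\|A_y\|_{L^2}$, and
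\[
\Psi(A_y,w)=-2\int|\nabla\alpha|^2\,d\mu+4\int(\re\alpha)^2\beta\,d\mu .
\]
Let $F(y)\in\mathbb R^3$ be the $L^2$ projection of $\re\alpha$ to the first eigenspace of the round metric $\beta g$. The next eigenvalue is $6$, and the Dirichlet integral is conformally invariant. Therefore
\[
\Psi(A_y,w)\leq-\tfrac43\int|\nabla\alpha|^2\,d\mu+4|F(y)|^2 .
\]
The norms $\|\nabla\alpha\|_{L^2}$ and $\|A_y\|_{L^2}$ are comparable and tend to $0$ with $y$. So \eqref{eq:Psi} gives, for small $y$,
\begin{equation}\label{eq:AF}
\|A_y\|_{L^2}\leq C|F(y)| .
\end{equation}
In particular, $f_y$ is extreme whenever $F(y)=0$.

The derivative of $A_y$ at $y=0$ in the direction $s$ is
\[
DDs-\big(R(e,\bar s)e\big)^\perp=\cA s .
\]
By \eqref{eq:AF}, the space $W=\ker dF_0$ consists of solutions of $\cA s=0$, and clearly $\dim_{\mathbb R}W\geq3$. Let $s\in W$ vanish at $x$. By \eqref{eq:cod}, $\beta\ov{Ds}+cDs=0$ at $x$, which confines $Ds(x)$ to a real line. If $Ds(x)=0$ as well, then $\cA s=0$ shows that $s$ has a triple zero, so $s=0$. The evaluation map $W\to N_x$ thus has a kernel of dimension at most one. It follows that $\dim W=3$, that $dF_0$ and the evaluation map are onto, and that the kernel of the latter is spanned by a section $s$ with $Ds(x)\neq0$.

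Hence $F^{-1}(0)$ is a three-dimensional manifold near $0$, and the map
\[
F^{-1}(0)\times\CP^1\to M,\qquad(y,x')\mapsto f_y(x'),
\]
is a submersion at $(0,x)$. Its fiber through $(0,x)$ is a curve tangent to $(s,0)$. Along this curve the tangent line of $f_y$ moves with velocity $Ds(x)\neq0$.
\end{proof}

\section{Proof of the rigidity theorems}\label{sec:main}

In each proof, $p$ and $q$ are points at distance $\pi$, and $L$ is the embedded extreme curve through them given by Theorem \ref{A:CLZ}.

\begin{proof}[Proof of Theorem \ref{thm:CPn}]
Since $L$ is totally geodesic, its normal sequence splits holomorphically. By Theorem \ref{A:VdV}, $L$ is a line. So $c_1(\CP^n)\cdot L=n+1$, and Proposition \ref{prop:degree} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sub}]
By the diameter bound we may take any $p\in P$ and $q\in Q$. Each meridian of $L$ minimizes the distance from $P$ to $Q$, so $T_pP$ and $T_qQ$ lie in $N$. We use the second variation as in \cite[Lemma 2.1]{Zhu}. Let $u$ be a parallel unit section of $N$ along a meridian, and suppose that $\phi(r)u$ is tangent to $P$ and $Q$ at the endpoints. Adding the second variations for $\phi u$ and $i\phi u$ cancels the boundary terms and gives
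\[
\int_0^\pi\big(2(\phi')^2-\phi^2R(e,\bar e,u,\bar u)\big)\,dr\geq0 .
\]
Taking $\phi=1$, we see that the parallel transports of $T_pP$ and $T_qQ$ intersect trivially. Hence they span $N$. Taking $\phi=\cos(r/2)$ and $\phi=\sin(r/2)$, we see that equality holds in \eqref{eq:half} on both subspaces. A nonnegative Hermitian form that vanishes on two subspaces vanishes on their sum. So $\deg N=n-1$, and Proposition \ref{prop:degree} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
In the original normalization, the holomorphic sectional curvatures of the listed products are
\[
2\Big(\frac{x^2}{a}+\frac{(1-x)^2}{1-a}\Big)\geq2,\qquad0\leq x\leq1 ,
\]
and the squared diameter is $\frac{\pi^2}2(a+1-a)$. So they have maximal diameter.

Conversely, let $M$ have maximal diameter. By \eqref{eq:deg} and Proposition \ref{prop:two}, $L^2=\deg N$ equals $1$ or $2$. In the first case Proposition \ref{prop:degree} gives the Fubini--Study plane. Assume that $L^2=2$.

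Every extreme curve homologous to $L$ has normal bundle of degree $2$. The union of these curves is closed by compactness and open by Proposition \ref{prop:open}, so it is all of $M$. Thus every point of $M$ lies on such curves with infinitely many tangent lines. It follows that $L\cdot E>0$ for every irreducible curve $E$.

Since $M$ is simply connected, $H^1(M,\cO)=0$. The sequence
\[
0\to\cO\to\cO(L)\to\cO_{\CP^1}(2)\to0
\]
then shows that $|L|$ defines a morphism $M\to\CP^3$ with nondegenerate image. This morphism is finite, and since $L^2=2$ it is birational onto an irreducible quadric. Such a quadric is normal, so the morphism is an isomorphism. Hence $M\cong\CP^1\times\CP^1$, and $L$ has bidegree $(1,1)$.

It remains to identify the metric. We show that it has the property found by Matsushima \cite{Mat} for K\"ahler--Einstein metrics. Write a holomorphic vector field on $M$ as $\nabla^{1,0}h$, with $h$ a complex function. Its tangential part along an extreme curve is holomorphic, so $\bar D\bar Dh=0$ on that curve. On the round sphere the solutions of this equation are spanned by the constants and the first eigenfunctions, so $DDh=0$ too. As the curve is totally geodesic, $\nabla^2h(e,e)=0$. At each point of $M$, the $(2,0)$-part of $\nabla^2h$ is thus a quadratic form on $\C^2$ vanishing on infinitely many lines, and it must be zero. Therefore $\nabla^{1,0}\bar h$ is also holomorphic, and $\re h$ and $\operatorname{Im}h$ are Killing potentials.

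So the holomorphic Killing fields span $\mathfrak{sl}_2(\C)\oplus\mathfrak{sl}_2(\C)$ over $\C$. They therefore generate a maximal compact subgroup of $PGL_2(\C)\times PGL_2(\C)$. After an automorphism, $\omega$ is invariant under $SO(3)\times SO(3)$, so it is a product of two round metrics. Their areas add up to the area of $L$, which gives the stated normalization.
\end{proof}

\section{Counter-examples to Question \ref{q}}\label{sec:ex}

We return to the normalization $\HSC\geq2$. Let $G\subset U(d)$ be a compact group containing the unit scalars. Let $Z\subset\C^d$ be a connected level set of its moment map, at a central value, on which $G$ acts freely. Then $Z$ lies in a sphere about the origin, and we scale so that its radius is $\sqrt2$. The quotient $M=Z/G$ is a compact K\"ahler manifold, and $Z\to M$ is a Riemannian submersion.

\begin{lemma}\label{lem:quot}
The quotient $M$ has $\HSC\geq2$. If there are $z,z'\in Z$ with $\langle z,\gamma z'\rangle=0$ for all $\gamma\in G$, then $M$ has maximal diameter.
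\end{lemma}

\begin{proof}
We recall the curvature computation of \cite{Kob}; see also \cite[Section 3]{Zhang}. The normal space of $Z$ at $z$ consists of the vectors $i\xi z$ with $\xi$ in the Lie algebra of $G$, and $J$ maps it onto the vertical space. The second fundamental form of $Z$ satisfies $\re\langle\II(v,w),i\xi z\rangle=-\re\langle w,i\xi v\rangle$, and $i\xi$ is Hermitian. So for a horizontal unit vector $v$ we have $\II(Jv,Jv)=\II(v,v)$ and $\II(v,Jv)=0$. The vertical part of $\nabla_vJv$ is $J\,\II(v,v)$. The formulas of Gauss and O'Neill give
\[
\HSC(v)=|\II(v,v)|^2+3|\II(v,v)|^2 .
\]
Since $z$ is normal to $Z$ and $\re\langle\II(v,v),z\rangle=-1$, we have $|\II(v,v)|^2\geq\frac12$. Hence $\HSC\geq2$.

A path from $[z]$ to $[z']$ lifts horizontally to a path of the same length from $z$ to some $\gamma z'$. The lift lies on the sphere of radius $\sqrt2$ and has orthogonal endpoints, so its length is at least $\pi/\sqrt2$. Theorem \ref{A:Tsu} gives the opposite bound on the diameter.
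\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
(i) Let $G=(S^1)^3$ act on $\C^2\times\C^{n-1}\times\C\times\C$ by
\[
(t_1,t_2,t_3)\cdot(x,y,u,v)=(t_1x,\ t_2y,\ t_3u,\ t_1^kt_2^{-k}t_3v).
\]
The diagonal circle acts by scalars. Choose positive numbers with $a_1+a_2+a_3=2$ and $a_1>ka_3$, and define $Z$ by
\[
|x|^2+k|v|^2=a_1,\qquad|y|^2-k|v|^2=a_2,\qquad|u|^2+|v|^2=a_3 .
\]
On $Z$ none of $x$, $y$, $(u,v)$ vanishes. So $G$ acts freely, and
\[
Z/G=\{x\neq0,\ y\neq0,\ (u,v)\neq0\}/(\C^*)^3=M_k .
\]
Since $n\geq3$, both $\C^2$ and $\C^{n-1}$ contain two coordinate vectors $e_1,e_2$. The points
\[
\begin{split}
z&=\big(\sqrt{a_1}\,e_1,\ \sqrt{a_2}\,e_1,\ \sqrt{a_3},\ 0\big),\\
z'&=\big(\sqrt{a_1-ka_3}\,e_2,\ \sqrt{a_2+ka_3}\,e_2,\ 0,\ \sqrt{a_3}\big)
\end{split}
\]
lie in $Z$ and have disjoint supports. By Lemma \ref{lem:quot}, $M_k$ has maximal diameter.

Sections of line bundles on $M_k$ are homogeneous polynomials in the coordinates. So the effective cone in $\operatorname{Pic}(M_k)=\mathbb Z^3$ is generated by their degrees
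\[
d_x=(1,0,0),\quad d_y=(0,1,0),\quad d_u=(0,0,1),\quad d_v=(k,-k,1).
\]
The only linear relation among these primitive vectors is $kd_x+d_u=kd_y+d_v$. Hence the cone has four extremal rays, and it determines $k$. If $M_k$ were a product, the factors would have Picard numbers $1$ and $2$, and the cone would have three extremal rays. Since $M_k$ is simply connected, the de Rham decomposition shows that the metric is irreducible. Finally, $u$ is the only monomial of degree $d_u$. So the divisor $\{u=0\}$ is preserved by the identity component of $\operatorname{Aut}(M_k)$, and $M_k$ is not homogeneous.

\smallskip
(ii) Let $G=(U(2)\times U(3))/U(1)$ act on $\ell$-tuples of $3\times2$ matrices by $B_j\mapsto\gamma_2B_j\gamma_1^{-1}$. Define $Z$ by
\[
\sum B_j^*B_j=\operatorname{Id}_2,\qquad\sum B_jB_j^*=\tfrac23\operatorname{Id}_3 .
\]
Suppose that $(\gamma_1,\gamma_2)$ fixes a point of $Z$. The eigenspaces $E_1,E_2$ of $\gamma_1,\gamma_2$ for any one eigenvalue are mapped to each other by the $B_j$ and $B_j^*$. Taking traces gives $3\dim E_1=2\dim E_2$. So $\gamma_1$ and $\gamma_2$ are equal scalars, and $G$ acts freely. Put
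\[
B=\frac1{\sqrt3}\begin{pmatrix}\sqrt2&0\\0&1\\0&0\end{pmatrix},\qquad B'=\frac1{\sqrt3}\begin{pmatrix}0&0\\1&0\\0&\sqrt2\end{pmatrix}.
\]
The points $z=(B,B',0,0,\dots,0)$ and $z'=(0,0,B,B',0,\dots,0)$ lie in $Z$, and their orbits are orthogonal.

By King's theorem \cite{King}, $M=Z/G$ is the free quotient by $G^{\C}$ of the set $\Omega$ of stable tuples. These are the tuples which map no line of $\C^2$ into a common line, and do not map $\C^2$ into a common plane. Thus $M$ is connected of dimension $6\ell-12$, and it has maximal diameter by Lemma \ref{lem:quot}. The complement of $\Omega$ has complex codimension at least $2\ell-3\geq5$, so $\Omega$ is $8$-connected. Hence $M$ has the rational cohomology of the classifying space $BG$ in degrees at most $4$. As $G$ is finitely covered by $S^1\times SU(2)\times SU(3)$, we get $b_2(M)=1$ and $b_4(M)=3$. A compact Hermitian symmetric space with $b_2=1$ is either an elliptic curve or irreducible of compact type, and all of these have $b_4\leq2$.
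\end{proof}

\appendix

\section{Preliminary results}\label{app}

\begin{theorem}[Tsukamoto \cite{Tsu}, Yang \cite{Yang18}]\label{A:Tsu}
A compact connected K\"ahler manifold with $\HSC\geq2$ is simply connected and projective, and its diameter is at most $\pi/\sqrt2$.
\end{theorem}

\begin{theorem}[Chu--Lee--Zhu {\cite[Proposition 1.6]{CLZ}}]\label{A:CLZ}
In such a manifold, any two points at distance $\pi/\sqrt2$ are antipodal on an embedded totally geodesic complex curve isometric to the round sphere of curvature $2$.
\end{theorem}

\begin{theorem}[Van de Ven \cite{VdV}]\label{A:VdV}
A compact connected complex submanifold of $\CP^n$ whose normal sequence splits holomorphically is a linear subspace.
\end{theorem}

\begin{theorem}[{\cite[Theorem II.1.7]{Kol}}]\label{A:def}
Let $M$ be a projective manifold and let $f:\CP^1\to M$ be holomorphic with $H^1(f^*TM)=0$. The holomorphic maps near $f$ form a complex manifold whose tangent space at $f$ is $H^0(f^*TM)$.
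\end{theorem}

\begin{theorem}[Kazdan--Warner \cite{KW}, Bourguignon--Ezin \cite{BE}]\label{A:KW}
For any metric on $S^2$ and any conformal vector field $X$, we have $\int K\operatorname{div}X\,d\mu=0$.
\end{theorem}

\begin{theorem}[Calabi \cite{Cal}]\label{A:Cal}
Let $\lambda$ be continuous on an open interval and let $C$ be a constant. Suppose that at each point, $\lambda$ is touched from above by a smooth function $\phi$ with $\phi''\leq C|\phi'|$ at that point. If $\lambda$ attains its minimum, then it is constant.
\end{theorem}

\end{document}
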